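\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Independence of Brill--Noether loci]{Curves with prescribed special linear series\\ and the independence of Brill--Noether loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H10, 14H51, 14J28}
\keywords{algebraic curve, limit linear series, Brill--Noether locus, theta divisor, K3 surface}

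\begin{abstract}
We study which special linear series can occur together on a smooth complex curve of large genus $g$. We prove that no maximal Brill--Noether locus contains the intersection of all the others. We also prove that, for any set of Brill--Noether divisors and maximal loci of rank $r$ with $(r+1)^3\le g/10$, the intersection has a component of the expected codimension which lies in no further maximal locus. The same construction shows that the first terms of the gonality sequence can be prescribed independently, in intervals whose length is linear in $g$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M^r_{g,d}\subset\M_g$ be the locus of smooth complex curves of genus $g$ which carry a $g^r_d$. By the Brill--Noether theorem it is a proper subvariety exactly when $\rho(g,r,d)=g-(r+1)(g-d+r)$ is negative. By Serre duality we may assume $d\le g-1$. Put
\[
R_g:=\{r\ge1 \mid r(r+1)\le g\}.
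\]
For $r\in R_g$, let $\M^r_g$ be the locus $\M^r_{g,d}$ with the largest $d$ such that $\rho(g,r,d)<0$. We call these the \emph{maximal} Brill--Noether loci. There are about $\sqrt g$ of them, and every Brill--Noether locus with $\rho<0$ lies in one of them \cite{AH,AHL}. They include the Brill--Noether divisors, which are the loci with $\rho=-1$.

Relations among Brill--Noether loci were first needed in the study of the Kodaira dimension of $\M_{23}$ \cite{EH87,Fa}. Choi, Kim and Kim \cite{CKK1,CKK2} showed that different Brill--Noether divisors have different supports. Choi and Kim \cite{CK} did the same for $\rho=-2$, using two general curves joined by elliptic curves whose nodes differ by torsion. They also exhibited boundary points of $\overline\M_{34}$ lying on the closures of some loci and not of others. Further non-containments were found in \cite{AH,AHL,Te}. Finally Auel, Haburcak and Knutsen \cite{AHK} proved the Maximal Brill--Noether Loci conjecture: for $g\ge 10$, each maximal locus contains a curve lying on no other one.

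This settles the comparison of one maximal locus with the rest. It does not say whether several special series together can force another one. To phrase that question, attach to a smooth curve $C$ the set
\[
S(C):=\{r\in R_g \mid [C]\in\M^r_g\},
\]
and ask which subsets of $R_g$ arise. The empty set arises by the Brill--Noether theorem, and the singletons arise by \cite{AHK}. Theorem \ref{thmK3} and Corollary \ref{corlow} give the following.

\medskip
{\it Let $g$ be sufficiently large. A subset $S\subset R_g$ equals $S(C)$ for some smooth curve $C$ of genus $g$ in each of these cases:
\begin{itemize}
\item[$(i)$] $S$ has at most nine elements;
\item[$(ii)$] $S$ omits exactly one element of $R_g$;
\item[$(iii)$] for every $r\in S$, either $\M^r_g$ is a Brill--Noether divisor or $(r+1)^3\le g/10$.
\end{itemize}
In case $(iii)$ the general curve of a component of $\bigcap_{r\in S}\M^r_g$ of the expected codimension has this property.}
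\medskip

Case $(iii)$ comes from Theorem \ref{main}, which also treats non-maximal loci, with total codimension up to a fixed multiple of $g$. For large $g$ we obtain these consequences:
\begin{enumerate}
\item no maximal locus contains the intersection of all the others, so the $2^{|R_g|}$ intersections of maximal loci are all different (Corollary \ref{corK3});
\item every Boolean combination of the Brill--Noether divisors is realized by smooth curves (Corollary \ref{corlow});
\item near their generic values, the first terms of the gonality sequence satisfy no relations (Corollary \ref{corgon}).
\end{enumerate}
We do not prove that \emph{every} subset of $R_g$ arises, and we have not made the lower bound on $g$ explicit. Example \ref{ex23} treats the three divisors of $\M_{23}$.

Cases $(i)$ and $(ii)$ are proved in Section 3 on K3 surfaces of Picard number at most ten. As in \cite{La,AHK,Sh}, a special series leads to a decomposition of the polarization. The new point for $(ii)$ is that five very special series suffice to place a curve on all maximal loci but one.

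A bounded Picard number leaves too little freedom for $(iii)$, which is proved in Section 4 by degeneration. Chains of elliptic curves with torsion, as used in \cite{CK,Pf,Te}, do not separate the ranks: a torsion condition that helps a series of rank $r$ can also help series of smaller rank. We replace the elliptic curves by two-pointed curves of genus $r$ which are special in exactly one way, and in a way that no series of rank less than $r$ can use. Their construction, in Proposition \ref{block}, is the main step.

\section{Preliminaries}

We say that a curve of genus $g$ has \emph{type} $(a,b)$ if it has a line bundle with $h^0\ge a$ and $h^1\ge b$. By adding or subtracting general points, this is equivalent to having a $g^r_d$ with
\[
r=a-1,\qquad d=g-1+a-b,\qquad \rho(g,r,d)=g-ab .
\]
A curve of type $(a,b)$ also has every type which $(a,b)$ \emph{dominates}, that is, every $(a',b')$ with $a'\le a$ and $b'\le b$. A type is \emph{special} if $2\le a\le b$ and $ab>g$. Put $\beta_a:=\lfloor g/a\rfloor+1$. The maximal loci correspond to the types $(a,\beta_a)$ with $a\geq 2$ and $a(a-1)\le g$. In this range $a\le\beta_a$, and $\beta_a$ is strictly decreasing.

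Recall from \cite{EH86} that a \emph{limit} $g^r_d$ on a curve of compact type consists of a $g^r_d$ on each component, called an \emph{aspect}. At each node, the two vanishing sequences, written in opposite orders, must add up to at least $d$ in every position. The series is \emph{refined} if all these sums equal $d$.

\begin{Theorem}[\cite{EH86}, \S2 and Theorem 3.3]\label{EH}
Let $X$ be a stable curve of compact type and genus $g$.
\begin{enumerate}
\item If $[X]$ lies in the closure of $\M^r_{g,d}$, then $X$ carries a limit $g^r_d$.
\item Over a suitable base $B$ of a versal deformation of $X$ there is a quasi-projective scheme whose fibres parametrize the refined limit $g^r_d$'s. Each of its components has dimension at least $\dim B+\rho(g,r,d)$.
\end{enumerate}
\end{Theorem}

The next statement is proved in \cite{Os} for a general two-pointed curve. It follows for all smooth two-pointed curves by properness.

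\begin{Theorem}[\cite{Os}, Theorem 1.1]\label{Oss}
Let $(\Gamma,p,q)$ be a smooth two-pointed curve of genus $h$. Let $0\le v_0<\dots<v_r\le d$ and $d\ge w_0>\dots>w_r\ge0$. If $\sum_k\max\{0,v_k+w_k-d+h\}\le h$, then $\Gamma$ has a $g^r_d$ with vanishing sequences at least $(v_k)$ at $p$ and $(w_k)$ at $q$.
\end{Theorem}

We shall record special series on a two-pointed curve $(\Gamma,p,q)$ of genus $h\ge1$ by means of the theta divisor. This is a coarse form of Pflueger's transmission permutations \cite{Pf2}. For $N\in\Pic^{h-1}(\Gamma)$ and $c\in\ZZ$, put $N_c:=N(cq-cp)$.

A \emph{configuration} is a pair $(N,D)$, where $D$ is a finite multiset of integers in which each $c$ has multiplicity at most $h^0(N_c)$. We then say that $D$ \emph{occurs} on $\Gamma$. Its \emph{size} is $|D|$ and its \emph{width} is $\max D-\min D$. Two configurations are \emph{equivalent} if they are related by the operations
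\[
(N,D)\mapsto(N_c,D-c),\qquad (N,D)\mapsto(K_\Gamma\otimes N^{-1},-D).
\]
By Riemann's singularity theorem, $h^0(N_c)$ is the multiplicity of the theta divisor at $N_c$.

Let $(\Gamma,p,q)$ have genus $n$, and let $s$ vary in its local deformation space. Let $E=\mathbb C/(\ZZ+\tau\ZZ)$ and let $\delta\in\mathbb C$ represent a non-torsion point. Attach $q$ to $0\in E$ and smooth the node with plumbing parameter $t$. This gives curves $\Gamma_{s,t}$ of genus $n+1$, marked by $p$ and $\delta$.

The period matrix of $\Gamma_{s,t}$ is holomorphic in $(s,t)$ and block diagonal at $t=0$. Its linear term in $t$ is off-diagonal. That term is a non-zero constant times the vector $u_s$ of values at $q$ of the normalized differentials; see \cite[Corollary 2]{Ya} and \cite[Chapter III]{Fay}. By the heat equation, the theta function of $\Gamma_{s,t}$ is therefore
\begin{equation}\label{theta}
\Theta_{s,t}(x,y)=\theta_s(x)\vartheta(y)+\kappa t\,\partial_{u_s}\theta_s(x)\,\vartheta'(y)+O(t^2),\qquad \kappa\ne0 .
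\end{equation}
Here $\theta_s$ and $\vartheta$ are theta functions of the two components, and we use the odd characteristic on components of genus one. Line bundles of degree $n$ on $\Gamma_{s,t}$ are represented by points $(x,y)$, and Serre duality acts as $-1$. The difference of the marked points is represented by a holomorphic function $(\alpha_{s,t},\delta_{s,t})$. Its value at the origin is $(\alpha,\delta)$, where $\alpha$ represents $q-p$.

\begin{Lemma}\label{split}
\begin{enumerate}
\item Let $(s_j,t_j)\to0$ with $t_j\neq0$. Let $(\xi_j,D)$ be configurations on $\Gamma_{s_j,t_j}$ with $\xi_j\to(x,y)$. The set $D''=\{k\in D\mid\vartheta(y+k\delta)=0\}$ has at most one element. If $D=D'+D''$ as multisets, then $(x,D')$ is a configuration on $\Gamma$.
\item If $|D|>h$, the two-pointed curves of genus $h$ on which $D$ occurs form a proper closed subset of $\M_{h,2}$.
\end{enumerate}
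\end{Lemma}

\begin{proof}
Orders of vanishing can only increase in the limit, and $\Theta_{0,0}=\theta_0\vartheta$. Since $\delta$ is not torsion, (1) follows. The set in (2) is closed because the relative Picard variety is proper. It is a proper subset when $h=1$, and then for all $h$ by (1) and induction.
\end{proof}

Now let $X=\Gamma_1\cup\dots\cup\Gamma_\nu$ be a chain of two-pointed curves $(\Gamma_j,p_j,q_j)$, with $q_j$ glued to $p_{j+1}$. Let $h_j$ be the genus of $\Gamma_j$, and put $g_j=h_1+\dots+h_j$ and $g=g_\nu$. Fix a type $(a,b)$ and the corresponding $r,d$.

An \emph{itinerary} is an array of integers $x^j_0<\dots<x^j_r$, for $0\le j\le\nu$, with $x^0_k=k$ and $x^\nu_k=k-b$. A $g^r_d$ on $\Gamma_j$ \emph{follows} the itinerary if its vanishing sequences at $p_j$ and $q_j$ are at least
\begin{equation}\label{van}
v_k=x^{j-1}_k+g_{j-1}\qquad\text{and}\qquad w_k=d-g_j-x^j_k
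\end{equation}
respectively. The aspects of any limit $g^r_d$ follow some itinerary: define $x^{j-1}$, for $2\le j\le \nu$, by the actual vanishing sequence at $p_j$. Let $D_j$ be the multiset sum of the $a$ integer intervals $(x^j_k,x^{j-1}_k]$, some of which may be empty.

\begin{Lemma}\label{itin}
If a $g^r_d$ on $\Gamma_j$ follows the itinerary, then a fixed twist of its line bundle forms a configuration with $D_j$. Moreover, with $W=[1-b,a-1]$,
\[
ab\le\sum_j|D_j\cap W| .
\]
\end{Lemma}

\begin{proof}
Let $(L,V)$ be the series and put $N=L(-g_{j-1}p_j-(d-g_j+1)q_j)$. Then
\[
N_c=L\bigl(-(g_{j-1}+c)p_j-(d-g_j+1-c)q_j\bigr).
\]
For $c\in D_j$, the indices $k$ with $c\in(x^j_k,x^{j-1}_k]$ form an interval $[k_1,k_2]$. The subspaces $V(-v_{k_1}p_j)$ and $V(-w_{k_2}q_j)$ have codimension at most $k_1$ and $r-k_2$. Their intersection lies in $H^0(N_c)$, so $h^0(N_c)\ge k_2-k_1+1$.

For the inequality, note that for each $k$ the intervals $(x^j_k,x^{j-1}_k]$ cover $(k-b,k]\subset W$.
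\end{proof}

\section{Linear series on curves on K3 surfaces}

In this section we prove cases $(i)$ and $(ii)$. We begin with two lemmas. The first iterates an argument of Lazarsfeld \cite{La}; compare \cite[\S2]{AHK} and \cite{Sh}.

\begin{Lemma}\label{decomp}
Let $H$ be an ample class on a K3 surface, and let $C\in|H|$ be a smooth curve of genus $g$ having a special type $(a,b)$. Then $H=F_1+\dots+F_k$ with $k\ge2$ and $H\cdot F_j>0$, and there are integers $x_j\ge1$, $y_j\ge0$ such that
\begin{equation}\label{dec}
x_jy_j\le \tfrac12F_j^2+1,\qquad \sum x_j\ge a,\qquad\sum y_j\ge b .
\end{equation}
If $k=2$, then $y_1,y_2\ge1$.
\end{Lemma}

\begin{proof}
Call a non-zero torsion-free sheaf $\mathcal E$ \emph{admissible} if it is generically generated by global sections and $\Hom(\mathcal E,\OO)=0$. Put $x(\mathcal E)=\rk\mathcal E$ and $y(\mathcal E)=h^0(\mathcal E)-\rk\mathcal E\ge0$. The class $c_1(\mathcal E)$ is effective. It is non-zero, since otherwise $\mathcal E^{\vee\vee}$ would be trivial. If $\mathcal E$ is globally generated, then $y(\mathcal E)\ge1$.

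Given an admissible $\mathcal E$, form the universal extension
\[
0\to\Ext^1(\mathcal E,\OO)^\vee\otimes\OO\to\widetilde{\mathcal E}\to\mathcal E\to0 .
\]
Since $H^1(\OO)=0$, the sheaf $\widetilde{\mathcal E}$ is admissible and has $h^1=h^2=0$. It has the same $c_1$ and $y$ as $\mathcal E$, and at least the same rank. It is globally generated if $\mathcal E$ is. Riemann--Roch gives $\chi(\widetilde{\mathcal E},\widetilde{\mathcal E})=2xy-c_1^2$ for its invariants $x,y,c_1$. So if $\widetilde{\mathcal E}$ is simple, then $xy\le\frac12c_1^2+1$, and we stop.

Otherwise $\widetilde{\mathcal E}$ has a non-zero endomorphism which is not injective. Let $\mathcal I$ be its image, $\mathcal I'$ the saturation of $\mathcal I$, and $\mathcal Q=\widetilde{\mathcal E}/\mathcal I'$. All three are admissible, and $y(\widetilde{\mathcal E})\le y(\mathcal I')+y(\mathcal Q)$. We repeat the procedure with $\mathcal I'$ and $\mathcal Q$. It terminates because $H\cdot c_1$ decreases.

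Choose a line bundle $P$ on $C$ with $h^0\ge a$ and $h^1\ge b$ for which $h^0+h^1$ is maximal. Then $P$ and $K_C\otimes P^{-1}$ are base point free. Let $\mathcal E$ be the dual of the kernel of $H^0(P)\otimes\OO\to P$. By \cite{La} it is globally generated and admissible, with $c_1=H$, $x=h^0(P)$ and $y=h^1(P)$.

Applied to $\mathcal E$, the procedure gives \eqref{dec}, and $k\ge2$ because $ab>g$. At the first splitting $\mathcal I$ and $\mathcal Q$ are globally generated. Hence $y(\mathcal I')\ge y(\mathcal I)\ge1$ and $y(\mathcal Q)\ge1$, which gives the last assertion.
\end{proof}

Let $2\le A\le B$ and $2\le a\le b$. We say that $(A,B)$ \emph{avoids} $(a,b)$ if there are no positive integers $x,y,x',y'$ with
\[
xy\le A-1,\qquad x'y'\le B-1,\qquad x+x'\ge a,\qquad y+y'\ge b .
\]

\begin{Lemma}\label{avoid}
The pair $(A,B)$ avoids $(a,b)$ in each of these cases:
\begin{enumerate}
\item $A<a$ and $B-1<(a-A+1)(b-1)$;
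\item $B<b$ and $A-1<(a-1)(b-B+1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $x,y,x',y'$ exist.

(1) We have $1\le x\le A-1$ and $b\le\frac{A-1}{x}+\frac{B-1}{a-x}$. The right side is convex in $x$, so the inequality holds at an endpoint. Hence $B-1$ is at least $(a-1)(b-A+1)$ or at least $(a-A+1)(b-1)$. The second number is the smaller one since $a\le b$. This contradicts the hypothesis.

(2) We have $b-B+1\le y\le A-1$ and $a\le\frac{A-1}{y}+\frac{B-1}{b-y}$. The values at the endpoints are $1+\frac{A-1}{b-B+1}$ and $1+\frac{B-1}{b-A+1}$. The first is the larger one, because
\[
(A-1)(b-A+1)-(B-1)(b-B+1)=(B-A)(A+B-b-2)\ge0 .
\]
By convexity $A-1\ge(a-1)(b-B+1)$, a contradiction.
\end{proof}

\begin{Proposition}\label{K3}
Let $g$ be sufficiently large and $n\le9$. Let $(A_i,B_i)$, $1\le i\le n$, satisfy $2\le A_i\le\min\{B_i,\sqrt g+1\}$ and $B_i\le g/3+1$, except that $(A_1,B_1)=(2,\beta_2)$ is also allowed. Then some smooth curve of genus $g$ has all the types $(A_i,B_i)$, and has no special type that is avoided by all of them.
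\end{Proposition}

\begin{proof}
Put $d_i=g-1+A_i-B_i$, $\xi_i=d_i/(2g-2)$ and $\eta=1/1000$. Consider the even lattice with basis $H,L_1,\dots,L_n$ and
\begin{gather*}
H^2=2g-2,\qquad H\cdot L_i=d_i,\qquad L_i^2=2A_i-4,\\
L_i\cdot L_j=\lfloor(2g-2)(\xi_i\xi_j-\eta)\rfloor\quad(i\ne j).
\end{gather*}
Then $(H-L_i)^2=2B_i-4$. As $g\to\infty$ we have $\frac13-o(1)\le\xi_i\le\frac12$, except that $\xi_1=\frac14+o(1)$ in the exceptional case.

For $F=mH+\sum n_iL_i$ put $\xi=H\cdot F/H^2=m+\sum n_i\xi_i$. Then $F^2/H^2=\xi^2-Q$, where
\[
Q=\sum\bigl(\xi_i^2-\eta+o(1)\bigr)n_i^2+\eta\Bigl(\sum n_i\Bigr)^2 .
\]
So the lattice has signature $(1,n)$. By \cite[Corollary 2.9]{Mo} it is the Picard lattice of a K3 surface. After a change of sign and reflections, we may take $H$ to be nef.

Suppose $F\ne0$, $F^2\ge-2$ and $0\le\xi\le\frac12$. We claim that
\begin{equation}\label{list}
F\in\{L_i,\ H-L_i\}_{1\le i\le n},\quad\text{or, in the exceptional case,}\quad F\in\{2L_1,\ H-2L_1\}.
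\end{equation}
Indeed $Q\le\xi^2+o(1)\le\frac14+o(1)$. Apart from \eqref{list}, this leaves only the case where exactly two coefficients $n_i,n_j$ are non-zero, and both are $\pm1$. If their signs differ, then $\xi=|\xi_i-\xi_j|$ and $Q-\xi^2=2\xi_i\xi_j-2\eta+o(1)$. If their signs agree, then $\xi=1-\xi_i-\xi_j$ and
\[
Q-\xi^2=1-2(1-\xi_i)(1-\xi_j)+2\eta+o(1)\ge2\eta+o(1).
\]
Both contradict $F^2\ge-2$, and the claim follows.

All classes in \eqref{list} have $\xi\ge\frac14-o(1)$. Hence $H$ is ample, and by \cite{SD} the system $|H|$ contains a smooth curve $C$. Riemann--Roch gives $h^0(L_i)\ge A_i$ and $h^0(H-L_i)\ge B_i$. These sections restrict injectively to $C$, so $C$ has type $(A_i,B_i)$.

Let $C$ have a special type $(a,b)$, and apply Lemma \ref{decomp}. Every $F_j$ has $F_j^2\ge-2$, and at most one has $\xi>\frac12$. If there is such a part and $k\ge3$, then the others have total $\xi<\frac12$, so they are two copies of the exceptional $L_1$. Together with \eqref{list}, this shows that the decomposition is
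\[
L_i+(H-L_i),\qquad 2L_1+(H-2L_1),\qquad\text{or}\qquad L_1+L_1+(H-2L_1).
\]
The last two arise only in the exceptional case, where $L_1^2=0$ and $(H-2L_1)^2\le-2$. There \eqref{dec} gives $b\le2$, which is absurd. For the first one, \eqref{dec} says that $(A_i,B_i)$ does not avoid $(a,b)$.
\end{proof}

\begin{Theorem}\label{thmK3}
Let $g$ be sufficiently large. If $S\subset R_g$ has at most nine elements, or omits exactly one element, then $S=S(C)$ for a smooth curve $C$ of genus $g$.
\end{Theorem}

\begin{proof}
Let $\sigma=1+\max R_g\le\sqrt g+1$. Fix $2\le a\le\sigma$ and put $b=\beta_a$.

We first check that $(s,\beta_s)$ avoids $(a,b)$ for $2\le s\le\sigma$ and $s\ne a$. If $s<a$, then $s(a-s+1)\ge2(a-1)\ge\frac43a$ and $a(b-1)>g-a$. Hence $g/s<(a-s+1)(b-1)$, and Lemma \ref{avoid}(1) applies. If $s>a\ge3$, then $b-\beta_s\ge s-a$ and $(a-1)(s-a+1)>s-1$. If $s>a=2$, then $b-\beta_s\ge g/6-1>s$. In both cases Lemma \ref{avoid}(2) applies. Proposition \ref{K3} now settles the case $|S|\le9$.

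Next let $S=R_g\setminus\{a-1\}$. By Proposition \ref{K3}, it suffices to find at most nine pairs, satisfying its hypotheses, which avoid $(a,b)$ and together dominate every $(s,\beta_s)$ with $s\ne a$.

\medskip
\noindent{\bf (The range $s<a$)} If $a\le5$, take the pairs $(s,\beta_s)$ themselves. If $a\ge6$, take
\[
(2,\beta_2),\qquad(\lfloor2a/3\rfloor,\beta_3),\qquad(a-1,2b-2).
\]
Here $2b-2\le g/3$. The pairs avoid $(a,b)$ by Lemma \ref{avoid}(1), since
\[
\frac g3<\Bigl(\frac a3+1\Bigr)\frac{g-a+1}{a}\le\Bigl(\frac a3+1\Bigr)(b-1)\qquad\text{and}\qquad 2b-3<2(b-1).
\]
The second pair dominates $(s,\beta_s)$ for $3\le s\le2a/3$. The third does so for $2a/3<s<a$, because then $\beta_s\le\frac{3g}{2a}+1\le2b-2$.

\medskip
\noindent{\bf (The range $s>a$)} Take
\[
(\min\{\sigma,2a-2\},\beta_{a+1})\ \text{ if }a<\sigma,\qquad\text{and}\qquad(\sigma,\beta_{2a-1})\ \text{ if }2a-1\le\sigma .
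\]
Together they dominate $(s,\beta_s)$ for $a<s\le\sigma$. Their second entries lie between $\sigma$ and $\beta_3$. They avoid $(a,b)$ by Lemma \ref{avoid}(2), since $2a-3<2(a-1)$ and
\[
(a-1)(b-\beta_{2a-1}+1)>\frac{g(a-1)^2}{a(2a-1)}\ge\frac g6>\sigma .
\]
At most five pairs have been used in all.
\end{proof}

\begin{Corollary}\label{corK3}
Let $g$ be sufficiently large. No maximal Brill--Noether locus contains the intersection of all the others. Among any eleven maximal loci, every Boolean combination is realized by a smooth curve.
\end{Corollary}

\begin{proof}
The first statement is immediate. For the second, a subset of an eleven-element set has at most nine elements or omits at most one. Hyperelliptic curves lie on all maximal loci.
\end{proof}

\section{Limit linear series on a chain of blocks}

We first construct the two-pointed curves which replace elliptic curves with torsion.

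\begin{Proposition}\label{block}
Let $h\ge2$. Let $\Sigma=\{0=c_0<c_1<\dots<c_h=m\}$ be a set of integers, no two of them consecutive, and let $M\ge m+1$. There is a smooth two-pointed curve of genus $h$ with a configuration $(N,\Sigma)$ such that every configuration of size greater than $h$ and width at most $M$ is equivalent to $(N,\Sigma)$.
\end{Proposition}

\begin{proof}
After reflecting $\Sigma$ we may assume $c_1\le m-c_{h-1}$. Put $\Sigma_n=\{c_0,\dots,c_{n-1},m\}$. For $n=1,\dots,h$ we construct a curve $(\Gamma,p,q)$ of genus $n$ with a configuration $(N,\Sigma_n)$. Write $\theta$ for its theta function, $x_0$ for a point representing $N$, and $\omega_k=d\theta(x_0+k\alpha)$. We require the following.
\begin{itemize}
\item[(a)] If $n\ge2$, every configuration of size greater than $n$ and width at most $M$ is equivalent to $(N,\Sigma_n)$.
\item[(b)] The $n+1$ covectors $\omega_k$, $k\in\Sigma_n$, span the cotangent space. In their relation $\sum\lambda_k\omega_k=0$ we have $\lambda_0\lambda_m\ne0$. Also $\lambda_{c_1}\ne0$ if $2\le n<h$.
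\end{itemize}
For $n=1$, take an elliptic curve on which $q-p$ has order $m$, and $N=\OO$.

Suppose $\Gamma$ has been constructed for some $n<h$, and put $c=c_n$. By (a), or directly if $n=1$,
\begin{equation}\label{nonzero}
h^0(N_c)=0,\qquad\text{and}\qquad h^0(N_k)=1,\quad h^0(N_{k\pm1})=0\quad\text{for }k\in\Sigma_n .
\end{equation}
As a differential on $\Gamma$, the covector $\omega_k$ has divisor equal to the sum of the unique members of $|N_k|$ and $|K_\Gamma\otimes N_k^{-1}|$ \cite[Chapter VI]{ACGH}. If this divisor contained $q$, then $N_{k-1}$ or $N_{k+1}$ would be effective. So $\omega_k(u_0)\ne0$, and $\varphi_k:=\lambda_k\omega_k(u_0)$ is non-zero whenever $\lambda_k$ is.

We use the family $\Gamma_{s,t}$ of Section 2, with $\delta$ small and very general. Put $Z=\vartheta'/\vartheta$. This is an odd function with $Z(y)=1/y+O(y)$, whose poles are the lattice points. The functions $\delta\mapsto Z(l\delta)$, $l\ge1$, are linearly independent, as one sees from the pole at $1/l$ for the largest $l$. Only countably many linear relations among the numbers $Z(l\delta)$ are considered below, and their coefficients do not depend on $\delta$. So each of them holds at our $\delta$ only if it holds identically.

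\medskip
\noindent{\bf (Step 1: existence)} Put $y_0=-c\delta$ and consider the $n+2$ equations
\begin{equation}\label{eqs}
\Theta_{s,t}(x+k\alpha_{s,t},\,y+k\delta_{s,t})=0,\qquad k\in\Sigma_{n+1},
\end{equation}
near $(s,t,x,y)=(0,0,x_0,y_0)$. At that point their differentials in $(x,y)$ are non-zero multiples of $(\omega_k,0)$, for $k\in\Sigma_n$, and of $(0,1)$. These span. So for each $(s,t)$ there is \emph{at most one} solution $(x,y)$ near $(x_0,y_0)$.

The parameter $s$ moves in dimension $3n-1$, so the solution set has dimension at least $3n-1$. Its part with $t=0$ has smaller dimension by Lemma \ref{split}(2). Hence there is a sequence of solutions $(s_j,t_j,x_j,y_j)$, with $t_j\ne0$, tending to $(0,0,x_0,y_0)$. We show that $\Gamma_{s_j,t_j}$ and $(x_j,y_j)$ satisfy (a) and (b) for large $j$.

Property (b) follows by continuity, apart from $\lambda_{c_1}\ne0$ when $n+1=2<h$. In genus two, $\lambda_{c_1}=0$ means that $\omega_0$ and $\omega_m$ are proportional. The two corresponding points of the theta divisor are then equal or opposite. In the limit this gives $m\delta=0$ or $(m-2c_1)\delta=0$ on $E$. Both are impossible, since $2c_1<c_1+c_{h-1}\le m$.

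\medskip
\noindent{\bf (Step 2: limits of other configurations)} Suppose that (a) fails for infinitely many $j$. Up to translation there are finitely many possible multisets. So, after passing to a subsequence, we have offending configurations $((x'_j,y'_j),D)$ with $D$ fixed, $|D|\ge n+2$ and $(x'_j,y'_j)\to(x',y')$. Write $D=D'+D''$ as in Lemma \ref{split}. Then $|D'|\ge n+1$. After an equivalence we may assume that $x'=x_0$ and that
\[
D'=\Sigma_n\quad\text{if }n\ge2,\qquad\qquad D'\subset m\ZZ\ \text{ is a set with }\min D'=0\quad\text{if }n=1 .
\]

No $k$ lies in both $D'$ and $D''$. Otherwise the twist by $k$ would have two sections on $\Gamma_{s_j,t_j}$, so the twist by $k+1$ would be effective. But $\theta(x_0+(k+1)\alpha)\,\vartheta(y'+(k+1)\delta)\ne0$, a contradiction. Thus $\vartheta(y'+k\delta)\ne0$ for all $k\in D'$.

It suffices to show that, after a further equivalence, $D'=\Sigma_n$ and $D''=\{c\}$. For then $y'=y_0$ on $E$, and the uniqueness in Step 1 shows that the configuration does not offend.

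\medskip
\noindent{\bf (Step 3: the case $n\ge2$)} Here $D''=\{c'\}$ with $c'\notin\Sigma_n$, and we may take $y'=-c'\delta$. For $k\in\Sigma_n$, divide \eqref{eqs} by the factor $\vartheta$ and use \eqref{theta}. This gives
\[
\theta_{s_j}(x_j+k\alpha_{s_j,t_j})=-\kappa t_j\,\omega_k(u_0)Z((k-c)\delta)+o(t_j),
\]
and the same with $x'_j,c'$ in place of $x_j,c$. Subtracting, we get
\[
(\omega_k+o(1))(x_j-x'_j)=-\kappa t_j\,\omega_k(u_0)\bigl(Z((k-c)\delta)-Z((k-c')\delta)\bigr)+o(t_j).
\]
Since the $\omega_k$ span, $x_j-x'_j=O(t_j)$. Multiply by $\lambda_k$, sum over $k$, divide by $t_j$ and pass to the limit:
\[
\sum_k\varphi_kZ((k-c)\delta)=\sum_k\varphi_kZ((k-c')\delta).
\]
Put $\Phi(X)=\sum\varphi_kX^k$. By oddness and linear independence we may replace each $Z(l\delta)$ by $X^l-X^{-l}$. The result is
\[
(X^c-X^{c'})\bigl(\Phi(X)+X^{c+c'}\Phi(X^{-1})\bigr)=0 .
\]
Suppose $c'\ne c$. Then the support of $\Phi$ is symmetric. It contains $0$, $c_1$ and $m$, so $m-c_1\in\Sigma_n$. This contradicts $m>m-c_1\ge c_{h-1}>c_{n-1}$. Hence $c'=c$.

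\medskip
\noindent{\bf (Step 4: the case $n=1$)} Take $x_0=0$ and absorb $u_0$ into $\kappa$. Write $m\alpha_{s_j,t_j}$ as a period plus $\epsilon_j$, where $\epsilon_j\to0$. For $lm\in D'$, formula \eqref{theta} gives
\[
x'_j+l\epsilon_j=-\kappa t_jZ(y'+lm\delta)+o(t_j).
\]
The same equations for $(x_j,y_j)$ and $l=0,1$ give $\epsilon_j=-\kappa t_jU+o(t_j)$, where $U=Z((m-c)\delta)+Z(c\delta)$. Therefore
\begin{equation}\label{lin}
Z(y'+lm\delta)-Z(y')=lU\qquad\text{for all }lm\in D'.
\end{equation}

For small $\delta$, no $y'$ satisfies \eqref{lin} for two values $0<l<l'\le M$. To see this, suppose there were solutions along a sequence $\delta\to0$. We have $\delta U\to U_0=\frac1{m-c}+\frac1c\ne0$, so $y'\to0$ modulo periods. The left side of \eqref{lin} is then $-lm\delta/(y'(y'+lm\delta))+O(\delta)$. With $Y=y'/\delta$, both $Y(Y+lm)$ and $Y(Y+l'm)$ tend to $-m/U_0\neq0$. Subtracting gives $Y\to0$, which is absurd.

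So $D'=\{0,lm\}$, $D''=\{c'\}$ and $y'=-c'\delta$. Now \eqref{lin} reads
\[
Z((lm-c')\delta)+Z(c'\delta)=l\,Z((m-c)\delta)+l\,Z(c\delta).
\]
Linear independence forces $l=1$ and $c'\in\{c,m-c\}$. If $c'=m-c$, the equivalence $k\mapsto m-k$ turns $c'$ into $c$. This completes the induction.
\end{proof}

Let $\Sigma$ be a set of $h+1\geq2$ integers, no two consecutive, of width $m<2g$. For $h\ge2$, a \emph{block} for $\Sigma$ is a curve given by Proposition \ref{block}, applied to a translate of $\Sigma$ with $M=2g$. For $h=1$, it is an elliptic curve on which $q-p$ has order $m$. The conclusion of the proposition then holds with $M=2m-1$.

From now on we fix special types $(a_i,b_i)$, $1\le i\le n$, with $a_1<\dots<a_n$, and we put $e_i=a_ib_i-g$. A special type $(a,b)$ is \emph{forbidden} unless $a=a_i$ and $b\le b_i$ for some $i$. Our hypothesis will be
\begin{equation}\label{hyp}
\sum_{i:\,e_i\ge2}a_ie_i\le\frac g{10},\qquad\text{and}\qquad a_i^2e_i\le\frac g{10}\quad\text{whenever }e_i\ge2 .
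\end{equation}
It places no condition on Brill--Noether divisors. The next lemma decides where the blocks go in a chain.

\begin{Lemma}\label{arr}
Let $g$ be sufficiently large and assume \eqref{hyp}. There are integers $b_i-e_i\ge\mu^i_0>\dots>\mu^i_{a_i-1}=0$ with the properties below. Here
\[
T_i=\sum_k\mu^i_k,\qquad \ell_i=e_i(a_i-1),\qquad m_i=\mu^i_0+a_i-1,
\]
and $M_0=2m_1-1$ if $a_1=2$, while $M_0=2g$ otherwise.
\begin{enumerate}
\item The segments $[T_i,T_i+\ell_i]$ lie in $[1,g-1]$ and have disjoint interiors. Also $a_i+b_i-1\le M_0$.
\item If $i<j$, then $m_i\ge a_j+b_j-1$. If equality holds, then $\mu^j_0=b_j-1$.
\item Every forbidden type dominates a type $(a,b)$ with $a+b-2\le M_0$ and
\[
ab-g>\sum_{i\in J}e_i,\qquad J:=\{i\mid a_i\le a,\ m_i\le a+b-2\}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) For $a_i\ge3$ we take $\mu^i_0=b_i-e_i$, so that $m_i=a_i+b_i-e_i-1$. As the middle entries vary, $T_i$ takes every integer value with
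\[
\Bigl|T_i-\frac{g-\ell_i}2\Bigr|\le z_i:=\frac{(a_i-2)(b_i-e_i-a_i+1)}2 ,
\]
and the endpoints of this range are integers.

List the indices with $a_i\ge3$ as follows: first those with $e_i=1$, by decreasing $a_i$, and then the others. Lay their segments end to end in this order. Start at $T=\lceil(g-\ell)/2\rceil$, where $\ell\le g/30$ is the length of the first segment, or $\ell=0$ if the list is empty. The first segment is then within its range.

The segments with $e_i=1$ have total length at most $g^{1/2+o(1)}$, because each such $a_i$ divides $g+1$. For any of them except the first, $a_i+b_i\ge2\sqrt{g+1}+1$, and so $b_i-a_i\ge2g^{1/4}$. Thus $z_i\ge g/12$ if $b_i\ge2a_i$, and $z_i\ge g^{3/4}/5$ otherwise. So these segments are within range.

If $e_i\ge2$, then $b_i\ge10a_ie_i$ and $z_i\ge0.15g$. All the segments together have length at most $g/10+o(g)$, so these are within range too.

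If $a_1=2$, take $\mu^1_0=T-e_1$. This is at most $b_1-e_1$. Since $e_1\le g/40$, we get $m_1>0.45g$ and $b_1<0.52g$. This proves (1).

Before treating (2) and (3) we make one estimate. For $2\le a\le\sqrt g+2$, let $b$ be the least integer such that $(a,b)$ is forbidden, and call $(a,b)$ a \emph{test type}. Every forbidden type dominates a test type. Put $e=e_j$ if $a=a_j$, in which case $b=b_j+1$, and put $e=0$ otherwise. Then
\begin{equation}\label{test}
a+b\le\max\{2a,\ a+(g+e)/a+1\}.
\end{equation}
In particular $a+b-2\le M_0$. Call $i$ \emph{thin} if $a_i^2e_i\le g/10$. We claim that
\begin{equation}\label{slack}
m_i>a+b-2\qquad\text{if $i$ is thin, $(a,b)$ is a test type and }a_i<a .
\end{equation}
If $a_i=2$, this holds because \eqref{test} gives $a+b<0.4g$. If $a_i\ge3$, put $y=g/a_i^2$. Each of $1$, $e_i$ and $e/a$ is at most $y/10$. So \eqref{test} gives $a+b\le a_i+2+\frac g{a_i+1}+\frac y{10}$, while $m_i+2>a_i+\frac g{a_i}-e_i+1$. Since $\frac g{a_i}-\frac g{a_i+1}\ge\frac34y$, the claim follows.

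Note also that if $i$ is not thin, then $e_j=1$ for all $j\ge i$, by \eqref{hyp}.

(2) If $i$ is thin, apply \eqref{slack} to $(a_j,b_j+1)$ to get $m_i\ge a_j+b_j$. Otherwise $e_i=e_j=1$. Then $\mu^j_0=b_j-1$ and $m_i=a_i+b_i-2\ge a_j+b_j-1$.

(3) Let $(a,b)$ be a test type. Suppose first that $J$ contains no $i$ with $a_i<a$. Then $J$ is empty, or $J=\{j\}$ and $ab-g=e_j+a$. In both cases we are done.

Otherwise let $i=\min J$ and $t=a-a_i\ge1$. By \eqref{slack}, $i$ is not thin. So $\sum_{j\in J}e_j=|J|\le t+1$, $a_ib_i=g+1$ and $a+b\ge a_i+b_i$. Using this and $b\ge a$, we get
\[
ab-a_ib_i\ge
\begin{cases}
t(b_i-a)&\text{if }a\le b_i-2,\\
t^2+a_i(t-1)&\text{if }a=b_i-1,\\
tb_i&\text{if }a\ge b_i .
\end{cases}
\]
Hence $ab-g\ge2t+1>|J|$, unless $t=1$ and $a=b_i-1$. In that case $ab-g\ge2$. Moreover $|J|=1$, because $a$ does not divide $g+1=a^2-1$.
\end{proof}

\begin{Theorem}\label{main}
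Let $g$ be sufficiently large. Let $1\le r_1<\dots<r_n$ and $d_i\le g-1$ be such that $\rho_i:=\rho(g,r_i,d_i)<0$. Assume that
\[
\sum_{i:\,\rho_i\le-2}(r_i+1)|\rho_i|\le\frac g{10},\qquad\text{and}\qquad(r_i+1)^2|\rho_i|\le\frac g{10}\quad\text{whenever }\rho_i\le-2 .
\]
Then $\bigcap_i\M^{r_i}_{g,d_i}$ has a component of codimension $\sum|\rho_i|$ in $\M_g$ with the following property. Its general curve carries a $g^r_d$ with $d\le g-1$ and $\rho(g,r,d)<0$ only if $r=r_i$ and $d\ge d_i$ for some $i$.
\end{Theorem}

\begin{proof}
Let $(a_i,b_i)$ be the corresponding types, so that $e_i=|\rho_i|$. Put $e=\sum e_i$ and take the data of Lemma \ref{arr}. The set $\Sigma^i=\{k-\mu^i_k\mid 0\le k<a_i\}$ has $a_i$ elements, no two consecutive, and width $m_i$.

Form a chain $X=\Gamma_1\cup\dots\cup\Gamma_\nu$ of genus $g$ as follows. The part of the chain between genus $T_i$ and genus $T_i+\ell_i$ consists of $e_i$ blocks for $\Sigma^i$, which we call the \emph{$i$-blocks}. Every other component is an elliptic curve whose marked points differ by a non-torsion class. By the defining property of blocks we have:

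\smallskip
\begin{itemize}
\item[$(*)$] Suppose $D$ occurs on $\Gamma_j$, with $|D|>h_j$ and width at most $M_0$. Then $\Gamma_j$ is an $i$-block for some $i$, and $D$ is a translate of $\pm\Sigma^i$. In particular $|D|=h_j+1$ and the width is $m_i$. If $D$ is a sum of at most $a$ intervals, then $a_i\le a$.
\end{itemize}

\medskip
\noindent{\bf (Step 1: non-existence)} Suppose $X$ has a limit series of type $(a,b)$ with $a+b-2\le M_0$. Apply $(*)$ to the multisets $D_j\cap W$ of Lemma \ref{itin}. We get $ab\le g+\sum_{i\in J}e_i$. By Lemma \ref{arr}(3) and Theorem \ref{EH}(1), the point $[X]$ is not in the closure of the locus of any forbidden type.

For the type $(a_i,b_i)$ we have $J=\{i\}$, by Lemma \ref{arr}(2). Since $a_ib_i=g+e_i$, the same count gives more:

\smallskip
\begin{itemize}
\item[$(**)$] If all the $D_j$ of an itinerary of type $(a_i,b_i)$ occur on the components of $X$, then $D_j\cap W$ is a translate of $\pm\Sigma^i$ on \emph{every} $i$-block.
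\end{itemize}

\medskip
\noindent{\bf (Step 2: existence on $X$)} Fix $i$ and write $(a,b)=(a_i,b_i)$. Choose partitions $\emptyset=\lambda^0\subset\dots\subset\lambda^\nu=(b,\dots,b)$, with parts indexed by $0\le k<a$, as follows. Just before the first $i$-block the partition is $\mu^i$. Each $i$-block adds one box to every row. Every other $\Gamma_j$ adds $h_j$ boxes. This is possible because $|\mu^i|=T_i$, $\mu^i_0+e_i\le b$ and $ab=g+e_i$.

Then $x^j_k=k-\lambda^j_k$ is an itinerary. The numbers \eqref{van} lie in $[0,d]$, since no row grows by more than $h_j$ at step $j$. Let $G_j$ be the projective scheme of $g^r_d$'s on $\Gamma_j$ which follow this itinerary. We prove three facts about it.

\smallskip
\emph{The scheme $G_j$ is not empty.} If $\Gamma_j$ is not an $i$-block, this is Theorem \ref{Oss}. On an $i$-block, $D_j$ is a translate of $\Sigma^i$, so there is a configuration $(N,D_j)$. Define $L$ from $N$ as in the proof of Lemma \ref{itin}. We obtain sections of $L$ vanishing to orders at least $v_k$ at $p_j$ and $w_k$ at $q_j$, one for each $k$. These orders are exact, since no twist of $N$ adjacent to an element of $D_j$ is effective. So the sections span a series in $G_j$.

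\smallskip
\emph{Every series in $G_j$ has vanishing sequences exactly \eqref{van}.} Suppose not. By the proof of Lemma \ref{itin}, one of the $a$ intervals of $D_j$ can be enlarged by an element of $[-b,a]$. This gives a multiset $D$ which occurs on $\Gamma_j$, has size $|D_j|+1>h_j$ and has width at most $a+b-1$.

On an $i$-block $|D|=h_j+2$, which contradicts $(*)$. Elsewhere, $(*)$ shows that $\Gamma_j$ is an $i'$-block with $i'<i$ and that $D$ has width $m_{i'}$. By Lemma \ref{arr}(2), $m_{i'}=a+b-1$ and $\mu^i_0=b-1$. But then the two endpoints of $W$ appear only on the $i$-block. So $D_j\subset[2-b,a-2]$, and $D$ has width at most $a+b-2$. This is a contradiction.

\smallskip
\emph{The scheme $G_j$ is finite.} The fibres of $G_j\to\Pic(\Gamma_j)$ are complete. By exactness they lie in Schubert cells, so they are finite. If $h_j=1$, the image is a point, because $D_j$ is not empty. Suppose $h_j\ge2$ and the image has positive dimension. Since the theta divisor is ample, some configuration $(N,D_j)$ can then be enlarged by the integer $\min D_j+2g$. The result has size greater than $h_j$ and width $2g$, which is impossible on a block.

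\smallskip
Choosing a point in each $G_j$ gives a refined limit $g^{r_i}_{d_i}$ on $X$. Among refined series the vanishing sequences at the nodes are locally constant. Hence this series is an isolated point of the space of refined limit series on $X$.

\medskip
\noindent{\bf (Step 3: simultaneous smoothing)} Let $B$ be a smooth base of dimension $3g-3$ as in Theorem \ref{EH}(2). Let $\Delta\subset B$ be the locus where all nodes persist. It is cut out by the $\nu-1$ node parameters. We may assume that $p_1$ and $q_\nu$ extend to sections.

Let $\Delta'\subset\Delta$ be the locus where, for every $i$, the set $\Sigma^i$ occurs on the deformation of every $i$-block. The $e$ blocks deform independently. So Lemma \ref{split}(2) gives $\dim\Delta'\le\dim\Delta-e$.

Only finitely many itineraries arise from limit series of a given type. For each of them, the occurrence of all the $D_j$ is a closed condition on $\Delta$. Shrink $B$ so as to remove those closed sets which do not contain $[X]$. By $(**)$, every curve of $\Delta$ which has limit series of all the types $(a_i,b_i)$ now lies in $\Delta'$.

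Let $\mathcal G$ be the fibre product over $B$ of the $n$ schemes of refined limit $g^{r_i}_{d_i}$'s. Since $B$ is smooth, each component of $\mathcal G$ has dimension at least $3g-3-e$. Step 2 gives a point of $\mathcal G$ over $[X]$ at which $\mathcal G\to B$ is quasi-finite. Let $\mathcal G'$ be a component through this point.

Near that point, the part of $\mathcal G'$ over $\Delta$ has dimension at most
\[
\dim\Delta'\le3g-3-e-(\nu-1).
\]
This part is cut out by $\nu-1$ equations. Hence $\dim\mathcal G'=3g-3-e$, and no node parameter vanishes identically on $\mathcal G'$. So $\mathcal G'$ dominates a subvariety $Y\subset\bigcap_i\M^{r_i}_{g,d_i}$ of codimension $e$ in $\M_g$, whose closure contains $[X]$.

Take a component of the intersection which contains $Y$. Its closure in $B$ meets $\Delta$, and does so inside $\Delta'$. So it has dimension at most $3g-3-e$, and it equals $Y$. By Step 1, the general curve of $Y$ has no forbidden type.
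\end{proof}

\begin{Corollary}\label{corlow}
Let $g$ be sufficiently large and $S\subset R_g$. Suppose that for each $r\in S$, either $\M^r_g$ is a Brill--Noether divisor or $(r+1)^3\le g/10$. Then $\bigcap_{r\in S}\M^r_g$ has a component of the expected codimension whose general curve $C$ has $S(C)=S$.
\end{Corollary}

\begin{proof}
A maximal locus of rank $r$ has $|\rho|\le r+1$, and $\sum_{a\le A}a^2\le A^3$. So Theorem \ref{main} applies.
\end{proof}

The \emph{gonality sequence} of $C$ consists of the least degrees $d_r(C)$ of series of rank $r$; see \cite{LM}. On a general curve $d_r=g+r-\lfloor g/(r+1)\rfloor$.

\begin{Corollary}\label{corgon}
Let $g$ be sufficiently large. Let $k_1,k_2,\dots$ be non-negative integers with $\sum_r(r+1)^3k_r\le g/10$. There is a smooth curve $C$ of genus $g$ such that
\[
d_r(C)=g+r-\Bigl\lfloor\frac g{r+1}\Bigr\rfloor-k_r\qquad\text{for all }r\ge1\text{ with }(r+1)^2\le g .
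\]
\end{Corollary}

\begin{proof}
For $k_r>0$, the displayed degree has $-(r+1)k_r\le\rho<0$. Apply Theorem \ref{main} to these ranks and degrees.
\end{proof}

The proof of Theorem \ref{main} uses the size of $g$ only through Lemma \ref{arr}, whose conclusions can be checked by hand in small genus.

\begin{Example}\label{ex23}
The maximal loci of $\M_{23}$ are the three divisors studied in \cite{EH87,Fa}, together with $\M^4_{23,22}$, which has type $(5,5)$. For the divisors we choose the following data.
\begin{center}
\begin{tabular}{c|c|c|c|c}
\hline
locus & type & $\mu$ & segment & $m$\\
\hline
$\M^1_{23,12}$ & $(2,12)$ & $(11,0)$ & $[11,12]$ & $12$\\
$\M^2_{23,17}$ & $(3,8)$ & $(7,5,0)$ & $[12,14]$ & $9$\\
$\M^3_{23,20}$ & $(4,6)$ & $(5,2,1,0)$ & $[8,11]$ & $8$\\
\hline
\end{tabular}
\end{center}
Keep any subset of the rows. Conditions (1) and (2) of Lemma \ref{arr} are visible in the table. For (3) there are three cases:
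\begin{itemize}
\item the type of an omitted row has $ab-g=1$ and $J=\emptyset$;
\item the types $(2,13)$, $(3,9)$ and $(4,7)$ have $ab-g\ge3$ and $|J|\le2$;
\item the type $(5,5)$ has $ab-g=2$ and $|J|\le1$.
\end{itemize}
Hence, for any $k$ of the three divisors, their intersection in $\M_{23}$ has a component of codimension $k$. This component lies neither in the remaining divisors nor in $\M^4_{23,22}$.
\end{Example}

\end{document}
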